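\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NVol}{NVol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trop}{trop}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\imag}{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

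\begin{document}

\title{Counting equilibria of the Kuramoto model\\ with non-generic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of complex equilibria of a Kuramoto network with generic edge weights is known to equal the adjacency polytope bound. We determine this number for an arbitrary coupling matrix once each oscillator is given a generic gain. It depends only on the ranks of the off-diagonal submatrices, even with asymmetric couplings and phase lags, and for symmetric couplings it is an explicit sum of products of beta invariants. The result bounds the number of isolated equilibria for all gains and all frequencies. For symmetric couplings it is strictly below the adjacency polytope bound exactly when an off-diagonal minor vanishes without being forced to by the graph. We also obtain closed formulas, with no gains, for couplings of any given rank and for networks with a pacemaker.
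\end{abstract}

\section{Introduction}\label{sec:intro}

A root count for a family of polynomial systems describes its generic member. The systems met in applications have structured coefficients and may have far fewer roots. This paper determines how such structure affects the root count of the Kuramoto equations~\cite{Kuramoto}. Consider $N=n+1\ge 2$ oscillators indexed by $V=\{0,\dots,n\}$, with natural frequencies $\omega_i$ and coupling matrix $A=(a_{ij})$. With the reference angle $\theta_0=0$, the synchronization equations are
\begin{equation}\label{equ:sin}
  \omega_i=\sum_{j\in V}a_{ij}\sin(\theta_i-\theta_j)\quad\text{for } i=1,\dots,n.
\end{equation}
Put $z_i=e^{\imag\theta_i}$ and $\eta_i=-2\imag\omega_i$, where $\imag=\sqrt{-1}$. Then~\eqref{equ:sin} is the case $B=A$ of the Laurent system
\begin{equation}\label{equ:laurent}
  \sum_{j\in V}\Big(a_{ij}\frac{z_j}{z_i}-b_{ij}\frac{z_i}{z_j}\Big)=\eta_i
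  \quad\text{for } i=1,\dots,n,\qquad z_0=1 .
\end{equation}
We allow $A$ and $B=(b_{ij})$ to be arbitrary complex matrices. This covers phase lags: a term $k_{ij}\sin(\theta_i-\theta_j-\alpha_{ij})$ corresponds to $a_{ij}=k_{ij}e^{\imag\alpha_{ij}}$ and $b_{ij}=k_{ij}e^{-\imag\alpha_{ij}}$.

\begin{problem}[Root count for given couplings]\label{prb:fixed}
Given $A$ and $B$, find the largest number $\cN(A,B)$ of isolated solutions of~\eqref{equ:laurent} in $(\C^*)^n$ as $\eta$ varies.
\end{problem}

This number is the birationally invariant intersection index~\cite{KK} of the $n$ spaces spanned by $1$ and a left-hand side of~\eqref{equ:laurent}. We write $\cN(A)=\cN(A,A)$. Chen, Davis and Mehta~\cite{CDM} proved that, for generic weights, $\cN(A)$ is $2^{N-1}$ on a tree and $N\binom{N-1}{\lfloor (N-1)/2\rfloor}$ on a cycle. Chen, Korchevskaia and Lindberg~\cite{CKL} proved that, for generic symmetric weights on any connected graph, it is the normalized volume of the adjacency polytope.

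These theorems require an independent generic weight on each edge. We leave the matrices arbitrary and attach one \emph{gain} $\kappa_i\in\C^*$ to each vertex, so that $A$ becomes
\[
  A^\kappa=(\kappa_i\kappa_j a_{ij}).
\]
In a power network, $A$ is fixed by the transmission lines and the gains are the voltage magnitudes.

\begin{problem}[Root count for generic gains]\label{prb:gains}
Given $A$ and $B$, find $\cN^*(A,B)=\max_\kappa \cN(A^\kappa,B^\kappa)$.
\end{problem}

The maximum is attained by generic gains, and hence by almost all positive gains. Our main result solves Problem~\ref{prb:gains} for all $A$ and $B$. Call a submatrix $A[I,J]$ \emph{off-diagonal} if its row set $I$ and column set $J$ are disjoint. Theorem~\ref{thm:main} shows that $\cN^*(A,B)$ is a tropical intersection number determined by the ranks of the off-diagonal submatrices of $A$ and $B$. If $\rank A[I,J]=\rank B[J,I]$ for all disjoint $I,J$, in particular for every symmetric Kuramoto network, it gives
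\[
  \cN^*(A,B)=R(A),
\]
where $R(A)$ is the explicit sum of nonnegative integers in Definition~\ref{def:R}. For symmetric $A$, Corollary~\ref{cor:AP} says precisely when $R(A)$ improves on the adjacency polytope bound.

The improvement can be exponential. If $A$ has rank at most $k$, then (Theorem~\ref{thm:rank})
\begin{equation}\label{equ:rank}
  \cN(A)\le R_k(N):=\sum_{p=1}^{N-1}\binom Np\sum_{j=0}^{k-1}\binom{p-1}{j}\binom{N-p-1}{j},
\end{equation}
with equality for symmetric matrices of rank $k$ in general position. For fixed $k$ this has order $N^{2k-2}2^N$, whereas the adjacency polytope bound of the complete graph is $\binom{2N-2}{N-1}$. We also solve Problem~\ref{prb:fixed} for an arbitrary symmetric network that is generically coupled to one further oscillator (Theorem~\ref{thm:pacemaker}).

We do not solve Problem~\ref{prb:fixed} for every matrix. Remark~\ref{rmk:gains} shows that its answer is not a function of the ranks, so the gains cannot be removed from the main theorem. For the maximum number of real equilibria, our formulas give upper bounds only.

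The paper is organized as follows. Earlier work is reviewed in \S\ref{sec:background}, and \S\ref{sec:prelim} collects the results that we use. The formula $R(A)$ is derived in \S\ref{sec:symmetric} and the main theorem is proved in \S\ref{sec:general}. The closed formulas are proved in \S\ref{sec:rank} and \S\ref{sec:pacemaker}.

\section{Kuramoto model and known root counts}\label{sec:background}

Baillieul and Byrnes~\cite{BB} wrote the synchronization equations as a system of quadrics and obtained the bound $\binom{2N-2}{N-1}$. For a connected graph $G$ on $V$, a finer bound is the normalized volume of the \emph{adjacency polytope}
\[
  \nabla_G=\conv\{\pm(\mathbf e_i-\mathbf e_j): ij\text{ is an edge of }G\},\qquad \mathbf e_0=\mathbf 0 .
\]
The \emph{index of $G$}, written $[L_{G,1},\dots,L_{G,n}]$ in~\cite{CDM}, is $\cN(A)$ for a generic matrix $A$ supported on $G$, with $a_{ij}$ and $a_{ji}$ independent. It is at most $\NVol(\nabla_G)$. By~\cite{CKL}, generic symmetric weights already give $\NVol(\nabla_G)$ roots, so equality holds. The volume has been computed for many families of graphs~\cite{DDM,OT}, and it has a description by spanning trees for all graphs~\cite{KT}.

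Less is known for special couplings. The paper~\cite{CKL} describes the couplings for which the count falls below $\NVol(\nabla_G)$. Exact counts include $2^N-2$ for couplings of rank one, due to Coss, Hauenstein, Hong and Molzahn~\cite{CHHM}, and the count for uniformly coupled cycles, due to Chen and Korchevskaia~\cite{CK}. For real solutions we refer to~\cite{LZBL}.

Our proofs borrow several ideas. Degeneration to weak coupling was used in~\cite{Chen,CKL}, and in~\cite{CKL} slightly different rates on the edges reduce the system to systems on spanning trees. We may rescale only the vertices. The limit is again organized by a tree, but each of its inner nodes now carries the critical point equations of a hyperplane arrangement. Degenerations of such equations are studied in~\cite{ABFKST,AEP}. Helminck and Ren~\cite{HR} express generic root counts, including that of the Kuramoto model with generic weights, as tropical intersection numbers. The step needed to do this for fixed matrices is Lemma~\ref{lem:escape}.

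\section{Preliminaries and notations}\label{sec:prelim}

``Generic'' means outside a proper algebraic subset. An empty matrix has rank $0$. We write $\pr_S$ for the projection onto the coordinates in $S$, and $W^\perp$ for the orthogonal complement with respect to the bilinear form $\sum_e\ell_em_e$.

\begin{lemma}[Parameter continuation~\cite{MoSo}]\label{lem:parameter}
Consider $n$ equations $F(z;p)=\eta$ in $z\in(\C^*)^n$, where $F$ is a Laurent polynomial map in $z$ whose coefficients are polynomials in parameters $p$. There are an integer $\nu$ and a nonzero polynomial $\Delta(p,\eta)$ such that the system has exactly $\nu$ solutions, all nonsingular, whenever $\Delta(p,\eta)\ne0$. For every $(p,\eta)$ it has at most $\nu$ isolated solutions.
\end{lemma}

Let $K$ be the algebraically closed field of Puiseux series in $t$, with valuation $\ord$ and valuation ring $\cO$. The \emph{reduction} $\bar a$ of $a\in\cO$ is its constant term. By the Lefschetz principle, the exact count in Lemma~\ref{lem:parameter} also holds over $K$. By Hensel's lemma, every nonsingular solution of the reduction of a square system over $\cO$ lifts to a unique solution over $\cO$.

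Let $E$ be a finite set, $L\subseteq\C^E$ a subspace and $w\in\Q^E$. Put $E_c=\{e:w_e=c\}$, $E_{<c}=\{e:w_e<c\}$ and
\[
  W_c=\pr_{E_c}\{\ell\in L:\ell_e=0\text{ for }e\in E_{<c}\},\qquad L_w=\bigoplus_c W_c\subseteq\C^E .
\]
The $W_c$ are the successive quotients of a filtration of $L$, so $\dim L_w=\dim L$. Only finitely many spaces $L_w$ occur as $w$ varies. For $S\subseteq E_c$,
\begin{equation}\label{equ:minor}
  \dim\pr_S W_c=\dim\pr_{E_{<c}\cup S}L-\dim\pr_{E_{<c}}L .
\end{equation}
Write $t^wL$ for the $K$-span of the vectors $(t^{w_e}\ell_e)_e$ with $\ell\in L$.

\begin{lemma}\label{lem:initial}
The modules $t^wL\cap\cO^E$ and $t^{-w}L^\perp\cap\cO^E$ have bases that reduce to bases of $L_w$ and of $(L_w)^\perp=\bigoplus_cW_c^\perp$, respectively.
\end{lemma}

\begin{proof}
Lift a basis of each $W_c$ to vectors $\ell\in L$ vanishing on $E_{<c}$. The vectors $(t^{w_e-c}\ell_e)_e$ lie in $t^wL\cap\cO^E$ and reduce to a basis of $L_w$. Complete them by constant vectors to the columns of a matrix invertible over $\cO$. The original columns form a basis of the first module. Since $t^{-w}L^\perp=(t^wL)^\perp$, the rows of the inverse dual to the added columns form a basis of the second, and they reduce to a basis of $(L_w)^\perp$.
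\end{proof}

The \emph{beta invariant}~\cite{Crapo} of a subspace $W\subseteq\C^E$ is
\[
  \beta(W)=\Big|\sum_{S\subseteq E}(-1)^{|S|}\dim\pr_SW\Big| .
\]

\begin{theorem}[Varchenko~\cite{Varchenko}, Orlik and Terao~\cite{OrTe}]\label{thm:OT}
Let $|E|\ge2$, and let $u\in\C^E$ be generic subject to $\sum_eu_e=0$. On the complement of the coordinate hyperplanes in $\mathbb P(W)$, the function $\sum_eu_e\log\ell_e$ has exactly $\beta(W)$ critical points, all nondegenerate.
\end{theorem}

A point $\ell$ is critical exactly when $(u_e/\ell_e)_e\in W^\perp$. The theorem therefore says that the solutions of
\begin{equation}\label{equ:likelihood}
  \ell\in W,\qquad m\in W^\perp,\qquad \ell_em_e=u_e\quad(e\in E)
\end{equation}
form $\beta(W)$ orbits of the \emph{scaling} $(\ell,m)\mapsto(\lambda\ell,\lambda^{-1}m)$, and that the kernel of the linearization at a solution is spanned by $(\ell,-m)$.

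Three further results are needed in \S\ref{sec:general}.

\begin{theorem}[{\cite[Theorem B]{Bernshtein}}]\label{thm:bernshtein}
A system of $n$ Laurent polynomials in $n$ variables with a common $n$-dimensional Newton polytope $P$ has at most $\NVol(P)$ isolated roots in $(\C^*)^n$. It has fewer if its restrictions to some proper face of $P$ have a common root in $(\C^*)^n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6.1 and Chapter 4]{MS}}]\label{thm:tropical}
Let $X$ and $Y$ be irreducible subvarieties of complementary dimension in a complex torus. The number of points in which $X$ meets a generic translate of $Y$ is the degree $\trop(X)\cdot\trop(Y)$ of the stable intersection of their tropicalizations. If $X$ is the torus part of a projective linear space, the weighted fan $\trop(X)$ depends only on the matroid of that space.
\end{theorem}

\begin{theorem}[{K\H onig--Egerv\'ary theorem for mixed matrices \cite[\S4.2]{Murota}}]\label{thm:mixed}
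Let $A$ be a square matrix and $D$ a generic diagonal matrix. For any index sets $I,J$, the rank of $(A+D)[I,J]$ is the minimum of $\rank A[I',J']+|I\setminus I'|+|J\setminus J'|$ over all $I'\subseteq I$ and $J'\subseteq J$ with $I'\cap J'=\emptyset$.
\end{theorem}

\section{Symmetric networks}\label{sec:symmetric}

In this section $A$ is any complex matrix and $B=A^\top$. This includes every Kuramoto network with $a_{ij}=a_{ji}$. We let the gains tend to zero at slightly different rates, and show that in the limit the system splits into systems of the form~\eqref{equ:likelihood}.

Put $\eta_0=-\eta_1-\dots-\eta_n$, $r_i=\kappa_i^2$, $x_i=\kappa_iz_i/\kappa_0$ and $y_i=\kappa_0\kappa_i/z_i$. The system~\eqref{equ:laurent} for $(A^\kappa,B^\kappa)$ becomes
\begin{equation}\label{equ:bilinear}
  x_0=1,\qquad x_iy_i=r_i,\qquad y_i(Ax)_i-x_i(A^\top y)_i=\eta_i\quad(i\in V).
\end{equation}
Let $E=\{i^-,i^+:i\in V\}$. Writing the coordinates $i^-$ first, put
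\[
  L=\{(x,Ax):x\in\C^V\}\subseteq\C^E,\quad\text{so that}\quad L^\perp=\{(-A^\top y,y):y\in\C^V\}.
\]
With the abbreviation $u_e=\ell_em_e$, the system~\eqref{equ:bilinear} reads
\[
  \cS(L,r):\qquad \ell\in L,\quad m\in L^\perp,\quad \ell_{0^-}=1,\quad
  \ell_{i^-}m_{i^+}=r_i,\quad u_{i^-}+u_{i^+}=\eta_i\quad(i\in V).
\]
We use the same notation for other subspaces in place of $L$. Since $\sum_eu_e=0$ identically, the equation for $\eta_0$ is redundant. Without it, $\cS(L,r)$ consists of $2N$ equations on a space of dimension $2N$.

Fix the integers $d_i=2^N+2^i$ for $i\in V$. Given $v\in\Q^V$ and a rational number $f\ge0$, define
\begin{equation}\label{equ:weights}
  w_{i^-}=v_i,\qquad w_{i^+}=v_i+d_i+f .
\end{equation}
Let $\Gamma_{v,f}$ be the multigraph whose \emph{nodes} are the distinct values of $w$, with one edge for each $i\in V$, joining $w_{i^-}$ to $w_{i^+}$. Thus the oscillators are the edges, and $E_c$ is the set of half-edges at the node $c$.

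\begin{lemma}\label{lem:forest}
The multigraph $\Gamma_{v,f}$ is a forest.
\end{lemma}

\begin{proof}
A cycle gives $\sum_i\varepsilon_i(2^N+f+2^i)=0$ with $\varepsilon_i\in\{0,\pm1\}$ not all zero. Then $\sum_i\varepsilon_i2^i$ is an integer multiple of $2^N+f$. This is impossible, because $0<|\sum_i\varepsilon_i2^i|<2^N$.
\end{proof}

Let $\cH$ be the set of $v\in\Q^V$ with $v_0=0$ for which $\Gamma_{v,0}$ is connected, and hence a tree. It is a finite subset of $\Z^V$ that depends only on $N$. A node that is not a leaf is called \emph{inner}. For a node $c$ put
\[
  P_c=\{i:v_i=c\},\quad P_{>c}=\{i:v_i>c\},\quad
  Q_c=\{i:v_i+d_i=c\},\quad Q_{<c}=\{i:v_i+d_i<c\}.
\]

\begin{definition}\label{def:R}
For $v\in\cH$ and a node $c$ of $\Gamma_{v,0}$, let
\[
  \delta_{v,c}=\Big|\sum_{X\subseteq P_c}\ \sum_{Y\subseteq Q_c}(-1)^{|X|+|Y|}
  \rank A[\,Q_{<c}\cup Y,\ P_{>c}\cup X\,]\Big| .
\]
We define
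\[
  R(A)=\sum_{v\in\cH}R_v(A),\qquad
  R_v(A)=\prod_{c\text{ inner}}\delta_{v,c}\prod_{c\text{ leaf}}(1-\delta_{v,c}).
\]
\end{definition}

Every row index above has $v_i<c$ and every column index has $v_j\ge c$, so only off-diagonal submatrices occur. At a leaf, $\delta_{v,c}$ is $0$ or $1$. For example, if $N=2$, then $\cH$ is given by $v_1=5,-6,0,-1$, and the four terms are $\rank(a_{01})$, $\rank(a_{10})$, $0$ and $0$.

\begin{lemma}\label{lem:local}
Let $v\in\cH$ and $f=0$. If $c$ is inner, then $\beta(W_c)=\delta_{v,c}$. If $E_c=\{i^-\}$, then $\dim W_c=1-\delta_{v,c}$. If $E_c=\{i^+\}$, then $\dim W_c^\perp=1-\delta_{v,c}$.
\end{lemma}

\begin{proof}
For $X',Y'\subseteq V$, the linear forms $x_i$ ($i\in X'$) and $(Ax)_i$ ($i\in Y'$) span a space of dimension $|X'|+\rank A[Y',V\setminus X']$. Take $S=\{i^-:i\in X\}\cup\{i^+:i\in Y\}$ with $X\subseteq P_c$ and $Y\subseteq Q_c$. Then~\eqref{equ:minor} gives
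\[
  \dim\pr_SW_c=|X|+\rank A[Q_{<c}\cup Y,\,P_{>c}\cup(P_c\setminus X)]-\rank A[Q_{<c},\,P_{>c}\cup P_c].
\]
If $|E_c|\ge2$, the first and last terms contribute zero to the alternating sum over $S$, which proves the first claim. The other two follow by taking $S=E_c$.
\end{proof}

For a half-edge $e$ at a node $c$, let $V_e\subseteq V$ be the set of edges of the branch that leaves $c$ through $e$, including the edge of $e$. The sets $V_e$ with $e\in E_c$ partition the edges of the component containing $c$.

\begin{lemma}\label{lem:flow}
Let $\zeta\in\C^V$, and suppose that $u\in\C^E$ satisfies
\begin{equation}\label{equ:flow}
  u_{i^-}+u_{i^+}=\zeta_i\ \text{ for each edge }i,\qquad
  \sum_{e\in E_c}u_e=0\ \text{ for each node }c\text{ of }\Gamma_{v,f}.
\end{equation}
Then $u_e=\sum_{j\in V_e}\zeta_j$ for all $e$, and $\zeta$ sums to zero on each component. Conversely, if $\zeta$ sums to zero on each component, these values satisfy~\eqref{equ:flow}.
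\end{lemma}

\begin{proof}
Add the equations of the edges in $V_e$, and subtract those of the nodes of this branch other than $c$. By Lemma~\ref{lem:forest}, only $u_e$ remains. The equation at $c$ then says that $\zeta$ sums to zero on the component. For the converse, note that $V_{i^-}$ and $V_{i^+}$ cover the component and have only $i$ in common.
\end{proof}

\begin{proposition}\label{pro:initial}
Let $v\in\cH$, let $w$ be given by~\eqref{equ:weights} with $f=0$, and let $\eta$ be generic. For every $\rho\in(\C^*)^V$, the system $\cS(L_w,\rho)$ has exactly $R_v(A)$ solutions, all nonsingular.
\end{proposition}

\begin{proof}
The unknown $(\ell,m)$ consists of one pair in $W_c\times W_c^\perp$ for each node $c$. Hence the node equations in~\eqref{equ:flow} hold identically. By Lemma~\ref{lem:flow}, the equations $u_{i^-}+u_{i^+}=\eta_i$ are equivalent to
\begin{equation}\label{equ:split}
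  \ell_em_e=\sum_{j\in V_e}\eta_j\qquad(e\in E),
\end{equation}
and these can be solved at each node separately.

At an inner node the sets $V_e$ partition $V$ into at least two nonempty parts. So the right-hand sides form a generic vector with sum zero. By Theorem~\ref{thm:OT} and Lemma~\ref{lem:local}, the solutions at this node form $\delta_{v,c}$ scaling orbits, and all their coordinates are nonzero.

At a leaf both sides of~\eqref{equ:split} vanish. Since $\rho_i\ne0$, we need $\ell_{i^-}\ne0$ if $E_c=\{i^-\}$, and $m_{i^+}\ne0$ if $E_c=\{i^+\}$. By Lemma~\ref{lem:local}, such pairs form $1-\delta_{v,c}$ scaling orbits.

There are thus $R_v(A)$ ways to choose an orbit at every node. Choose a point in each of these orbits and scale it by an unknown $\lambda_c\in\C^*$. The equation $\ell_{i^-}m_{i^+}=\rho_i$ prescribes the ratio of the scalars at the two ends of the edge $i$, and $\ell_{0^-}=1$ prescribes the scalar at the node $0$. On a tree these conditions have exactly one solution. This proves the count.

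Let $(\dot\ell,\dot m)$ be in the kernel of the linearization at a solution. Then $\dot u_e=\dot\ell_em_e+\ell_e\dot m_e$ satisfies~\eqref{equ:flow} with $\zeta=0$, so $\dot u=0$. It follows that $(\dot\ell,\dot m)=s_c(\ell,-m)$ on each $E_c$, for some $s_c\in\C$. At an inner node this is Theorem~\ref{thm:OT}, and at a leaf it holds because $W_c\times W_c^\perp$ is a line. Linearizing $\ell_{i^-}m_{i^+}=\rho_i$ shows that $s_c$ agrees at adjacent nodes, and $\dot\ell_{0^-}=0$ gives $s_0=0$. So the kernel is zero.
\end{proof}

\begin{theorem}\label{thm:symmetric}
For every complex matrix $A$, we have $\cN^*(A,A^\top)=R(A)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:parameter} with the gains as parameters, so that $\nu=\cN^*(A,A^\top)$. Choose generic $\sigma\in(\C^*)^V$ and $\eta$. In particular, $\Delta(\sigma,\eta)\ne0$, Proposition~\ref{pro:initial} holds for all $v\in\cH$, and $\eta$ does not sum to zero on any nonempty proper subset of $V$. Take $\kappa_i=\sigma_it^{d_i/2}$. Then $\Delta(\kappa,\eta)$ is a polynomial in $t^{1/2}$ that is nonzero at $t^{1/2}=1$. So $\nu$ is the number of solutions of $\cS(L,r)$ over $K$, where $r_i=\rho_it^{d_i}$ and $\rho_i=\sigma_i^2$.

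Given such a solution, put
\[
  v_i=-\ord\ell_{i^-},\qquad f=\max\big(0,\ \max_e(-\ord u_e)\big),
\]
and define $w$ by~\eqref{equ:weights}. Let $\tilde\ell_e=t^{w_e}\ell_e$ and $\tilde m_e=t^{f-w_e}m_e$. Then
\[
  \tilde\ell_{i^-}\tilde m_{i^+}=\rho_i,\qquad \tilde\ell_e\tilde m_e=t^fu_e\in\cO .
\]
Each $\tilde\ell_{i^-}$ is a unit of $\cO$, and hence so is each $\tilde m_{i^+}$. The second identity then puts the remaining coordinates in $\cO$. By Lemma~\ref{lem:initial}, $(\tilde\ell,\tilde m)$ reduces to a point of $L_w\times(L_w)^\perp$. Consequently the reduction of $t^fu$ satisfies~\eqref{equ:flow}, with $\zeta$ the reduction of $t^f\eta$.

If $f>0$, then $\zeta=0$, and Lemma~\ref{lem:flow} shows that $t^fu$ reduces to zero. This contradicts the definition of $f$. So $f=0$, and $\eta$ sums to zero on each component of $\Gamma_{v,0}$. By the choice of $\eta$ there is only one component. Thus $v\in\cH$, and $(\tilde\ell,\tilde m)$ solves $\cS(t^wL,\rho)$ over $\cO$.

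Conversely, let $v\in\cH$ and $f=0$. In a solution of $\cS(t^wL,\rho)$ over $\cO$, every $\tilde\ell_{i^-}$ divides $\rho_i$ and is a unit. So this solution comes from a unique solution of $\cS(L,r)$, whose vector of orders is $-v$. In the bases of Lemma~\ref{lem:initial}, $\cS(t^wL,\rho)$ is a square system over $\cO$ with reduction $\cS(L_w,\rho)$. By Proposition~\ref{pro:initial} and Hensel's lemma, it has $R_v(A)$ solutions over $\cO$. Summing over $v$ gives $\nu=R(A)$.
\end{proof}

\section{General networks}\label{sec:general}

Now let $A$ and $B$ be arbitrary. A common factor of the gains only rescales $\eta$, so we take $\kappa_0=1$. Put $r_i=\kappa_i^2$, $x_i=\kappa_iz_i$, $y_i=\kappa_i/z_i$, $h_i=(Ax)_i$ and $g_i=(By)_i$. We insert auxiliary parameters $\gamma_i$ and consider
\begin{equation}\label{equ:gamma}
  x_0=y_0=1,\qquad x_iy_i=r_i,\qquad y_ih_i-\gamma_ix_ig_i=\eta_i\quad(i=1,\dots,n).
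\end{equation}
For $\gamma=\mathbf 1$ this is~\eqref{equ:laurent} for $(A^\kappa,B^\kappa)$. For generic $\gamma$, its roots can be counted by Theorem~\ref{thm:tropical}. The work lies in showing that no root is lost at $\gamma=\mathbf 1$.

In this section $L$ and $M$ denote the $N$-dimensional spaces of all vectors $(x_0,\dots,x_n,h_1,\dots,h_n)$ and $(y_0,\dots,y_n,g_1,\dots,g_n)$, with $x,y\in\C^V$. Given $v\in\Q^V$ with $v_0=0$ and rational numbers $f_1,\dots,f_n\ge0$, assign to their coordinates the weights
\begin{equation}\label{equ:weights2}
  w(x_i)=v_i,\quad w(h_i)=v_i+f_i,\qquad w'(y_i)=-v_i,\quad w'(g_i)=-v_i+f_i .
\end{equation}
Let $F=\{i:f_i>0\}$ and $F^c=\{1,\dots,n\}\setminus F$. Let $Z\subseteq L_w\times M_{w'}$ be the set where $x_0=y_0=1$, all $x_i$ and $y_i$ are nonzero, and $y_ih_i=x_ig_i\ne0$ for all $i\in F$.

\begin{lemma}\label{lem:escape}
If $v\ne0$, the map $Z\to\C^n\times\C^{F^c}$ with coordinates $x_iy_i$ $(1\le i\le n)$ and $y_ih_i-x_ig_i$ $(i\in F^c)$ does not have dense image.
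\end{lemma}

\begin{proof}
Suppose that it does, and let $Z'$ be an irreducible component with dense image. The functions $r_i=x_iy_i$, together with $h_i/x_i-g_i/y_i$ for $i\in F^c$, are algebraically independent on $Z'$. Expand the nonzero wedge product of their differentials. This gives a choice of $\phi_i\in\{h_i/x_i,\ g_i/y_i\}$ for each $i\in F^c$ such that the $r_i$ and these $\phi_i$ are algebraically independent. Give them real values that are linearly independent over $\Q$, and extend the resulting monomial valuation to a real valuation of $\C(Z')$, trivial on $\C$. For $i\in F$ let $\phi_i$ be the monomial $y_ih_i/(x_ig_i)$, which equals $1$ on $Z'$.

Consider the coordinates of $L$ that do not vanish identically on $Z'$. Put two of them in the same \emph{class} if they have the same weight and the same valuation. Since $L_w$ is a direct sum over the weights, a linear relation among its coordinates splits into relations among coordinates of equal weight. Functions with distinct valuations are linearly independent over $\C$. Hence representatives of the classes are linearly independent on $L_w$, and there are at most $N$ classes. Define classes for $M$ in the same way.

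Let $T$ be the space of pairs $(p,q)$, where $p$ and $q$ are real functions on the classes of $L$ and of $M$ with $p(x_0)=q(y_0)=0$. Then $\dim T\le2n$. Such a pair assigns a degree to each Laurent monomial in these coordinates. So we have $2n$ linear forms $\deg r_i$ and $\deg\phi_i$ on $T$, with integer coefficients. The valuation defines a point of $T$. At this point $\deg\phi_i=0$ for $i\in F$, while the other forms take values that are linearly independent over $\Q$. Therefore
\begin{equation}\label{equ:relations}
  \text{every rational relation among the $2n$ forms involves only $\deg\phi_i$ with $i\in F$.}
\end{equation}
The weights $(w,w')$ define a nonzero point of $T$ at which all $2n$ forms vanish. So there is a nontrivial rational relation. Choose one, $\sum_{i\in S}c_i\deg\phi_i=0$, with minimal support $S\subseteq F$.

Let $H$ be the multigraph with one edge for each $i\in S$, joining the class of $x_i$ to the class of $h_i$, and with no isolated nodes. Taking $q=0$ gives $\sum_{i\in S}c_i\big(p(h_i)-p(x_i)\big)=0$. This holds for every function $p$ on the classes, because adding a constant to $p$ does not change the sum. Taking for $p$ the indicator function of a node shows that no node of $H$ has degree one. So $H$ has at most $|S|$ nodes. The same holds for the multigraph $H'$ formed from the $y_i$ and $g_i$.

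Regard the $2|S|$ forms $\deg r_i$ and $\deg\phi_i$ with $i\in S$ as forms on the space of all pairs of functions on the nodes of $H$ and $H'$. This space has dimension at most $2|S|$. The forms vanish at $(w,w')$ and at the constant pair $(1,-1)$. These two points are linearly independent, since $w(h_i)\ne w(x_i)$ for $i\in F$. So the forms satisfy two independent rational relations, which also hold on $T$. By~\eqref{equ:relations}, both involve only $\deg\phi_i$ with $i\in S$. A nontrivial combination of them has support smaller than $S$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:gamma}
For generic $(\kappa,\gamma,\eta)$, the system~\eqref{equ:gamma} has $\cN^*(A,B)$ solutions.
\end{proposition}

\begin{proof}
Let $\nu$ be the generic count. Choose generic $(\kappa,\gamma',\eta)$ and put $\gamma=\mathbf 1+t(\gamma'-\mathbf 1)$. By Lemma~\ref{lem:parameter} there are $\nu$ solutions over $K$, and the system at $t=0$ has $\cN^*(A,B)$ solutions, all nonsingular. By Hensel's lemma, it suffices to show that every solution over $K$ has $\ord x_i=0$ for all $i$.

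Suppose that $v_i=-\ord x_i$ defines a nonzero vector. Then $\ord y_i=v_i$. Since $\gamma_i$ is a unit and $\eta_i$ is constant, we can put
\[
  f_i=\max\big(0,-\ord(y_ih_i)\big)=\max\big(0,-\ord(x_ig_i)\big).
\]
Multiply each coordinate by $t$ raised to its weight~\eqref{equ:weights2}. All coordinates then lie in $\cO$. By Lemma~\ref{lem:initial} and~\eqref{equ:gamma}, the reduction is a point of $Z$, and the map of Lemma~\ref{lem:escape} sends it to $(r,(\eta_i)_{i\in F^c})$. There are only finitely many triples $(L_w,M_{w'},F)$. So Lemma~\ref{lem:escape} excludes this for generic $(\kappa,\eta)$.
\end{proof}

Let $X_A\subseteq(\C^*)^{2n}$ be the set of points $(x_i,h_i)_{1\le i\le n}$ with $h_i=((A+D)x)_i$, where $x_0=1$ and $D$ is a generic diagonal matrix. Define $X_B$ likewise in the coordinates $(y_i,g_i)$, with its own generic diagonal matrix $D'$. Let
\[
  \Sigma=\{(x,h,y,g)\in(\C^*)^4: xy=1,\ yh-xg=1\}.
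\]
We regard $X_A\times X_B$ and $\Sigma^n$ as subvarieties of the torus with coordinates $(x_i,h_i,y_i,g_i)_{1\le i\le n}$.

\begin{theorem}\label{thm:main}
For all complex $N\times N$ matrices $A$ and $B$,
\[
  \cN^*(A,B)=\trop(X_A\times X_B)\cdot\trop(\Sigma^n),
\]
and this number depends only on the ranks of the off-diagonal submatrices of $A$ and $B$. If $\rank A[I,J]=\rank B[J,I]$ for all disjoint $I,J\subseteq V$, then
\[
  \cN^*(A,B)=R(A).
\]
In that case the system~\eqref{equ:laurent} for $(A^\kappa,B^\kappa)$ has at most $R(A)$ isolated solutions for all $(\kappa,\eta)$, and exactly $R(A)$ solutions, all nonsingular, for generic $(\kappa,\eta)$.
\end{theorem}

\begin{proof}
Adding $D$ to $A$ and $D'$ to $B$ only shifts $\eta_i$ in~\eqref{equ:gamma} by $r_i(D_{ii}-\gamma_iD'_{ii})$, so the generic count does not change. By Proposition~\ref{pro:gamma}, we can fix parameters for which there are $\cN^*(A,B)$ nonsingular solutions. For generic $D$ and $D'$, the new coordinates $h_i$ and $g_i$ are nonzero at all of them. By the implicit function theorem this persists for nearby parameters. Hence the generic number of solutions in $(\C^*)^{4n}$ is also $\cN^*(A,B)$.

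The translates of $\Sigma$ are exactly the surfaces $\{xy=r,\ yh-\gamma xg=\eta\}$ with $r,\gamma,\eta\in\C^*$. So we are counting the points in which $X_A\times X_B$ meets a generic translate of $\Sigma^n$, and Theorem~\ref{thm:tropical} gives the first formula.

We have $\trop(X_A\times X_B)=\trop(X_A)\times\trop(X_B)$. The matroid of $X_A$ is determined by the ranks of the submatrices of $A+D$. By Theorem~\ref{thm:mixed}, these are determined by the ranks of the off-diagonal submatrices of $A$. The same holds for $B$. Finally, under the rank hypothesis, $B$ and $A^\top$ have the same off-diagonal ranks. So $\cN^*(A,B)=\cN^*(A,A^\top)=R(A)$ by Theorem~\ref{thm:symmetric}, and the last sentence follows from Lemma~\ref{lem:parameter}.
\end{proof}

For generic weights on a graph $G$, the rank of an off-diagonal submatrix $A[I,J]$ is the size of a largest matching of $G$ between $I$ and $J$. These weights absorb the gains. So the index of \emph{every} graph is obtained by putting these matching numbers into Definition~\ref{def:R}. For other weights the comparison is as follows.

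\begin{corollary}\label{cor:AP}
Let $A$ be symmetric, and suppose that the graph $G$ of its nonzero off-diagonal entries is connected. Then
\[
  2^n\le R(A)\le\NVol(\nabla_G).
\]
The second inequality is an equality if and only if $\det A[I,J]\ne0$ for all disjoint nonempty $I,J$ such that $G$ contains a perfect matching between $I$ and $J$.
\end{corollary}

\begin{proof}
For $\eta=0$ every $z\in\{\pm1\}^n$ solves the system for $A^\kappa$. By the matrix-tree theorem, the Jacobian determinant at $z$ is a nonzero multiple of $\sum_\tau\prod_{ij\in\tau}\kappa_i\kappa_ja_{ij}z_iz_j$, summed over the spanning trees $\tau$ of $G$. Take $\kappa_i=s^{2^i}$. The numbers $2^i+2^j$ are distinct for distinct edges, so exactly one tree gives the highest power of $s$. For large $s$ all $2^n$ solutions are therefore nonsingular, and $R(A)\ge2^n$.

Generic linear combinations of the equations~\eqref{equ:laurent} have Newton polytope $\nabla_G$, so the upper bound follows from Theorem~\ref{thm:bernshtein}. If the stated minors are nonzero, then $A$ has the same off-diagonal ranks as a generic symmetric matrix $A'$ supported on $G$. Hence $R(A)=R(A')\ge\cN(A')=\NVol(\nabla_G)$ by~\cite{CKL}.

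Otherwise choose a smallest matched pair $(I,J)$ with $A[I,J]$ singular. A nonzero vector in its right kernel has no zero entry, since its support and the matched rows would give a smaller such pair. The same holds for the left kernel. Let $\xi$ be $1$ on $J$, $-1$ on $I$ and $0$ elsewhere. The functional $\mathbf e_i\mapsto\xi_i-\xi_0$ is maximal on the proper face of $\nabla_G$ spanned by the vectors $\mathbf e_j-\mathbf e_i$ for edges $ij$ with $i\in I$ and $j\in J$. The terms of the equations that lie on this face are
\[
  z_i^{-1}\sum_{j\in J}a_{ij}z_j\quad(i\in I),\qquad -z_j\sum_{i\in I}a_{ij}z_i^{-1}\quad(j\in J).
\]
They vanish when $(z_j)_{j\in J}$ and $(z_i^{-1})_{i\in I}$ are the two kernel vectors, and a common rescaling gives $z_0=1$. By Theorem~\ref{thm:bernshtein}, $\cN(A)<\NVol(\nabla_G)$. The same argument applies to every $A^\kappa$, so $R(A)<\NVol(\nabla_G)$.
\end{proof}

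\begin{remark}\label{rmk:gains}
The gains are necessary. Let $A$ be the adjacency matrix of the cycle with edges $01,12,23,30$, a case treated in~\cite{CK}. Put
\[
  \alpha_1=\tfrac12(\theta_0-\theta_2),\quad \alpha_2=\tfrac12(\theta_1-\theta_3),\quad
  \alpha_3=\tfrac12(\theta_0+\theta_2-\theta_1-\theta_3).
\]
The sum of $\cos(\theta_i-\theta_j)$ over the edges is $\Phi=4\cos\alpha_1\cos\alpha_2\cos\alpha_3$. For generic frequencies the equations say that $\Phi\tan\alpha_j=c_j$, with nonzero constants $c_j$. Hence $\prod_j(\Phi^2+c_j^2)=16\Phi^4$. Each root $\Phi$ determines the ratios $z_i/z_{i+1}$, which have the form $\frac\Phi4\prod_j(1\pm\imag\tan\alpha_j)$. So $\cN(A)\le6$, whereas $\cN(A^\kappa)=R(A)\ge8$ for generic $\kappa$. All corresponding submatrices of $A$ and $A^\kappa$ have equal rank, so these ranks do not determine $\cN(A)$.
\end{remark}

\section{Low rank networks}\label{sec:rank}

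Some terms of $R(A)$ are realized without gains. The tree $\Gamma_{v,0}$ is a \emph{star} if it has a single inner node $c$. Stars correspond bijectively to the subsets $I=Q_c$ of $V$, and $P_c=V\setminus I$. At a leaf of a star the matrices in Definition~\ref{def:R} are empty, and at the center $Q_{<c}=P_{>c}=\emptyset$. So the term $R_v(A)$ of this star is
\[
  \beta_I(A)=\Big|\sum_{Y\subseteq I}\ \sum_{X\subseteq V\setminus I}(-1)^{|X|+|Y|}\rank A[Y,X]\Big| ,
\]
which is zero for $I=\emptyset$ and for $I=V$.

\begin{lemma}\label{lem:stars}
For every symmetric matrix $A$, we have $\sum_I\beta_I(A)\le\cN(A)\le R(A)$.
\end{lemma}

\begin{proof}
Only the first inequality needs proof. In~\eqref{equ:bilinear} take $\eta$ generic and $r=0$, omit the normalization $x_0=1$, and count solutions up to scaling. Let $V=I\sqcup J$ with both parts nonempty, and set $x_I=0$ and $y_J=0$. The remaining equations are~\eqref{equ:likelihood} for $W=\{(x_J,A[I,J]x_J)\}$ and $u=\eta$. By the calculation in Lemma~\ref{lem:local}, $\beta(W)=\beta_I(A)$. So there are $\beta_I(A)$ such solutions up to scaling, and $x_J$ and $y_I$ have no zero entries.

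At such a solution, linearizing $x_iy_i=0$ forces $\dot x_I=0$ and $\dot y_J=0$. By Theorem~\ref{thm:OT}, only the scaling direction remains in the kernel. So the solution is nonsingular once we normalize one $x_j$ with $j\in J$. All these solutions persist to $r=(\varepsilon,\dots,\varepsilon)$ for small $\varepsilon\ne0$. They remain inequivalent under scaling, since their matrices $xy^\top$ are distinct at $\varepsilon=0$. They give nonsingular solutions of~\eqref{equ:laurent} for the matrix $\varepsilon A$, and $\cN(\varepsilon A)=\cN(A)$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $k\ge1$, and suppose that $\rank A[I,J]=\min(|I|,|J|,k)$ for all disjoint $I,J$. Then $R(A)=\sum_I\beta_I(A)=R_k(N)$.
\end{lemma}

\begin{proof}
If $\Gamma_{v,0}$ is not a star, some edge $i$ joins two inner nodes $c<c'$. Put $p=|P_{>c}|$ and $q=|Q_{<c'}|$. The matrices defining $\delta_{v,c}$ have at most $q$ rows and at least $p$ columns. Those defining $\delta_{v,c'}$ have at least $q$ rows and at most $p$ columns. If $p\ge q$, the ranks at $c$ do not depend on $X$, and $\delta_{v,c}=0$ because $i\in P_c$. If $p<q$, the ranks at $c'$ do not depend on $Y$, and $\delta_{v,c'}=0$ because $i\in Q_{c'}$. So only stars contribute.

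Now $\min(|Y|,|X|,k)$ is the number of $j\in\{0,\dots,k-1\}$ with $|Y|>j$ and $|X|>j$. For nonempty $I$,
\[
  \sum_{Y\subseteq I,\ |Y|>j}(-1)^{|Y|}=(-1)^{j+1}\binom{|I|-1}{j}.
\]
Hence $\beta_I(A)=\sum_{j<k}\binom{|I|-1}{j}\binom{N-|I|-1}{j}$ for $0<|I|<N$. Summing over $I$ gives the expression in~\eqref{equ:rank}.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $k\ge1$. If $A$ agrees off the diagonal with a matrix of rank at most $k$, then $\cN(A)\le R_k(N)$. If $A$ is symmetric and $\rank A[I,J]=\min(|I|,|J|,k)$ for all disjoint $I,J$, then $\cN(A)=R_k(N)$. The latter holds for $A=UU^\top$ with $U$ a generic $N\times k$ matrix.
\end{theorem}

\begin{proof}
The equality follows from Lemmas~\ref{lem:stars} and~\ref{lem:uniform}. For disjoint $I$ and $J$, the rows of $U$ in $I$ and in $J$ can be chosen independently, so a generic $UU^\top$ has the required ranks. So does a generic product $U_1U_2^\top$ of $N\times k$ matrices, and hence $\cN(U_1U_2^\top)\le R_k(N)$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:uniform}. Lemma~\ref{lem:parameter}, with $U_1$ and $U_2$ as parameters, extends this bound to all matrices of rank at most $k$. The diagonal cancels in~\eqref{equ:laurent} when $B=A$.
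\end{proof}

The case $k=1$ is the count $2^N-2$ of~\cite{CHHM}, and $k\ge\lfloor N/2\rfloor$ gives the count $\binom{2N-2}{N-1}$ of~\cite{BB}. The first intermediate case is $R_2(N)=2^{N-2}(N^2-5N+8)+2N-4$.

\section{Networks with a pacemaker}\label{sec:pacemaker}

Finally, let $A$ be symmetric and regard oscillator $0$ as a pacemaker, coupled to the others through $a=(a_{10},\dots,a_{n0})$. Let $C$ be the submatrix of $A$ on $\{1,\dots,n\}$. Let $\mathcal M$ be the set of ordered pairs $(I,J)$ of disjoint subsets of $\{1,\dots,n\}$ for which $C[I,J]$ is square and nonsingular, including $(\emptyset,\emptyset)$. Put
\[
  \Pi(C)=\sum_{(I,J)\in\mathcal M}2^{\,n-2|I|}.
\]
For generic edge weights, $\Pi(C)$ is the formula of Ohsugi and Tsuchiya for the volume of the adjacency polytope of a suspension (see~\cite[\S3]{OT}). We shall show that it is the root count for \emph{every} symmetric $C$, provided that $a$ is generic.

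By avoiding finitely many proper subspaces, we may assume that for all $I,J\subseteq\{1,\dots,n\}$,
\begin{equation}\label{equ:generic-a}
  \text{if $a_I$ is in the column space of $C[I,J]$, then the rows of $C[I,J]$ are independent.}
\end{equation}
Replace $a$ by $a/t$ in~\eqref{equ:laurent}. For $1\le i\le n$ put $x_i=tz_i$ and $y_i=t/z_i$, and let $h=Cx+a$ and $g=Cy+a$. The system becomes
\begin{equation}\label{equ:pacemaker}
  x_iy_i=t^2,\qquad y_ih_i-x_ig_i=t^2\eta_i\quad(i=1,\dots,n).
\end{equation}

\begin{lemma}\label{lem:bounded}
If $a$ satisfies~\eqref{equ:generic-a} and $\eta\in\C^n$, every solution of~\eqref{equ:pacemaker} over $K$ has its coordinates in $\cO$.
\end{lemma}

\begin{proof}
Suppose that the least order of an entry of $x$ or $y$ is $-f<0$. By the symmetry $(x,y,\eta)\mapsto(y,x,-\eta)$, we may assume that $I=\{i:\ord y_i=-f\}$ is nonempty. All $h_i$ and $g_i$ have order at least $-f$, and for each $i$ one of $x_i,y_i$ has positive order. So one of $y_ih_i$ and $x_ig_i$ has order greater than $-f$. By~\eqref{equ:pacemaker}, both do.

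Let $J=\{j:\ord x_j\le0\}$. For $i\in I$ we get $\ord h_i>0$, so the entries of $a_I+C[I,J]x_J$ have positive order. Every complex row vector that annihilates $C[I,J]$ therefore annihilates $a_I$. By~\eqref{equ:generic-a}, the rows of $C[I,J]$ are independent. For $j\in J$ we get $\ord g_j>-f$. Since $C$ is symmetric, the reduction of $t^fy_I$ is then a nontrivial relation among these rows, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pacemaker}
For every symmetric matrix $A$, we have $\cN(A)\le\Pi(C)$. For every fixed $C$, equality holds when $a$ is generic.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:parameter} with $a$ as parameter. For generic $(a,\eta)$ we have $\Delta(a/t,\eta)\ne0$, so it suffices to show that~\eqref{equ:pacemaker} has $\Pi(C)$ solutions over $K$.

By Lemma~\ref{lem:bounded}, each solution has a reduction $(\bar x,\bar y)$. The supports $I$ of $\bar y$ and $J$ of $\bar x$ are disjoint, and the reduced equations give
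\begin{equation}\label{equ:linear}
  C[I,J]\bar x_J=-a_I,\qquad C[J,I]\bar y_I=-a_J .
\end{equation}
By~\eqref{equ:generic-a}, both $C[I,J]$ and its transpose have independent rows. So $(I,J)\in\mathcal M$.

Now fix $(I,J)\in\mathcal M$, and let $S$ be the complement of $I\cup J$ in $\{1,\dots,n\}$. The system~\eqref{equ:linear} has a unique solution, which we extend by zeros. By~\eqref{equ:generic-a} applied to $C[I,J\setminus\{j\}]$, we have $\bar x_j\ne0$ for $j\in J$. By~\eqref{equ:generic-a} applied to $C[I\cup\{k\},J]$, we have $\bar h_k\ne0$ for $k\in S$. In the same way, $\bar y_i\ne0$ for $i\in I$ and $\bar g_k\ne0$ for $k\in S$.

For $k\in S$, the $k$-th equation divided by $t$ is $h_k/z_k-z_kg_k=t\eta_k$. In a solution with the given reduction, $h_k$ and $g_k$ are units, so $z_k$ is a unit. Take the units $x_J$, $y_I$ and $z_S$ as unknowns. The other coordinates of $x$ and $y$ are determined by them and have positive order. The $n$ equations reduce to a system equivalent to~\eqref{equ:linear} together with
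\[
  \bar g_k\bar z_k^2=\bar h_k\qquad(k\in S).
\]
This system is block triangular and has $2^{|S|}$ solutions, all nonsingular. By Hensel's lemma, the pair $(I,J)$ accounts for exactly $2^{n-2|I|}$ solutions over $K$.
\end{proof}

\begin{example}
Let $a_{ij}=e^{-|s_i-s_j|}$ for real positions $s_0<\dots<s_n$. The graph is complete and the matrix has full rank. Take disjoint sets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. If $i_{l+1}<j_l$, the rows $i_1,\dots,i_{l+1}$ and columns $j_l,\dots,j_k$ form a block of rank one, so
\[
  \rank A[I,J]\le1+(k-l-1)+(l-1)<k .
\]
The same holds if $j_{l+1}<i_l$. So for a pair in $\mathcal M$, each set $\{i_l,j_l\}$ consists of the $(2l-1)$-th and $2l$-th elements of $I\cup J$. There are at most $2^k\binom n{2k}$ such pairs of size $k$, and Theorem~\ref{thm:pacemaker} gives
\[
  \cN(A)\le\tfrac12\big((2+\sqrt2)^n+(2-\sqrt2)^n\big).
\]
The adjacency polytope bound for this network is $\binom{2n}{n}$, of order $4^n/\sqrt n$.
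\end{example}

\end{document}
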